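\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{\mathcal G}
\newcommand{\Alt}{\operatorname{Alt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Galois groups of zeros of Eisenstein series]{Eisenstein series modulo prime powers and the Galois groups of their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_k$ be the polynomial, of degree $n\sim k/12$, whose roots are the $j$-invariants of the non-elliptic zeros of the Eisenstein series $E_k$. Computations of Gekeler suggest that its Galois group is always $S_n$. We prove that for almost all $k$ this group has order $(n!)^{1-o(1)}$. More precisely, all but $o(n)$ of the roots fall into $(\log k)^{O(1)}$ sets on which the group induces independent alternating groups. The starting point is a congruence for Eisenstein series modulo $p^m$, with $p$ and $m$ both near $\sqrt k$, which produces ramification at $p$.
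\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 4$ be even. With $B_k$ the Bernoulli number, the two usual normalizations of the Eisenstein series of weight $k$ on $\mathrm{SL}_2(\Z)$ are
\[
G_k=-\frac{B_k}{2k}+\sum_{m\geq1}\sigma_{k-1}(m)q^m,\qquad E_k=-\frac{2k}{B_k}G_k .
\]
Write $k=12n+k'$ with $k'\in\{0,4,6,8,10,14\}$ and put $E_0=1$. Then
\[
E_k=\Delta^nE_{k'}\,\varphi_k(j)
\]
for a monic polynomial $\varphi_k$ of degree $n$ with rational coefficients. We denote its set of roots by $Z=Z_k$ and its Galois group over $\Q$ by $\Gal=\Gal_k$.

Rankin and Swinnerton-Dyer \cite{RSD} proved that the roots are simple and lie in $(0,1728)$, and Kohnen \cite{Kohnen} proved that the corresponding zeros of $E_k$ are transcendental. Much less is known about the roots as algebraic numbers. The computations of Gekeler \cite{Gekeler} lead to the conjecture that $\varphi_k$ is irreducible, and indeed that
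\begin{equation}\label{eq:conj}
\Gal_k=S_n\qquad\text{for every }k;
\end{equation}
see Cornelissen \cite{Cornelissen} for related work over function fields. Gonz\'alez \cite{Gonzalez} proved irreducibility for $k=12\cdot2^t$ by a $2$-adic argument, which Chiriac and Jorza \cite{CJ} extended to combinations of powers of Eisenstein series in the same weights. These results concern $O(\log X)$ weights up to $X$, and for them they give $|\Gal_k|\geq n$.

Our aim is to show that $\Gal_k$ is close to $S_n$ for almost every weight.

\begin{theorem}\label{thm:main}
For each $A\geq1$ there is a constant $C$ such that the following holds for all but $O_A(X^{9/10})$ even integers $k\leq X$. There are a $\Gal_k$-stable set $Z^*\subseteq Z_k$ and a partition $Z^*=\Omega_1\sqcup\dots\sqcup\Omega_r$ with
\[
|Z_k\setminus Z^*|\leq\frac{k}{(\log k)^A},\qquad |\Omega_i|\geq\frac{k}{(\log k)^C}\quad(1\leq i\leq r),
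\]
such that the group induced by $\Gal_k$ on $Z^*$ contains
\[
\Alt(\Omega_1)\times\dots\times\Alt(\Omega_r).
\]
\end{theorem}

It follows that \eqref{eq:conj} is true on a logarithmic scale for almost all $k$.

\begin{corollary}\label{cor:order}
There is an absolute constant $C$ such that for all but $O(X^{9/10})$ even $k\leq X$ we have
\[
|\Gal_k|\geq\frac{n!}{(\log k)^{Cn}},\qquad\text{and in particular}\qquad |\Gal_k|=(n!)^{1-o(1)}.
\]
For these $k$, the additive and the multiplicative groups generated by $Z_k$ both have rank $n-O(k/\log k)$.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item We do not prove that $\varphi_k$ is irreducible. Section~\ref{sec:further} describes where the method stops.
\item The proof depends on the classification of finite simple groups through Proposition~\ref{prop:maroti}.
\end{enumerate}
\end{remarks}

The arithmetic input comes from Eisenstein series modulo prime powers. Ahlgren, Hanson, Raum, and Richter \cite{AHRR} described these modulo $p^2$. Ahlgren, Castillo, and Williams \cite[Theorem~1.1]{ACW} expressed $G_{\alpha(p-1)+k^*}$ modulo $p^m$ through $E_{p-1}$ and $m$ Eisenstein series of small weight, provided that $k^*>m$. When $k^*=m$ their congruence acquires an error term. We compute this term and show that it forces ramification in $\varphi_k$.

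To state the result, let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and let $\nu_p$ be the valuation on an algebraic closure of $W[1/p]$ with $\nu_p(p)=1$.

\begin{theorem}\label{thm:local}
Let $p$ be prime, and let $k=\alpha(p-1)+k_0$ be even with $4\leq k_0\leq\alpha\leq p-3$. Suppose that $s\in W$ reduces to a supersingular $j$-invariant, different from $0$ and $1728$, at which $G_{k_0}$ does not vanish modulo $p$. Then exactly $k_0$ roots $x$ of $\varphi_k$ satisfy
\[
\nu_p(x-s)=1-\frac1{k_0},
\]
and they are the roots of one irreducible factor of $\varphi_k$ over $W[1/p]$.
\end{theorem}

For example, let $p=13$ and $\alpha=k_0=4$. The four roots of $\varphi_{52}$ have $\nu_{13}(x-5)=3/4$, so $\varphi_{52}$ is irreducible.

The standard passage from Newton polygons to large Galois groups (see \cite{Coleman}) uses cycles whose length is comparable to the degree. The cycles given by Theorem~\ref{thm:local} have length at most about $\sqrt k$. We compensate by using about $\sqrt k$ primes at once, together with the fact that the roots in each cycle are $p$-adically close.

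We prove Theorem~\ref{thm:local} in Section~\ref{sec:local}, and in Section~\ref{sec:primes} we show that it applies to many primes for almost all $k$. In Section~\ref{sec:curves} we use the real location of the zeros to show that a curve of small degree cannot contain a large Galois orbit of pairs of roots. In Section~\ref{sec:main} a determinant argument shows that an orbit of pairs with far fewer than $k^{3/2}$ elements would contradict this, and we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $A\geq1$. Except in Section~\ref{sec:local}, $k$ is large in terms of $A$. We write $U\lesssim V$ if $U\leq V(\log k)^C$ for some $C$ depending only on $A$.

By \cite{RSD}, each $x\in Z$ equals $j(e^{i\theta(x)})$ with $\pi/2<\theta(x)<2\pi/3$, and different roots have their angles in different intervals $(2\pi m/k,2\pi(m+1)/k)$, $m\in\Z$. Call an angle \emph{interior} if it is at least $k^{-1/10}$ from both $\pi/2$ and $2\pi/3$. All but $O(k^{9/10})$ roots have interior angles. In the expansion
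\[
e^{ik\theta/2}E_k(e^{i\theta})=\frac12\sum_{(c,d)=1}\bigl(ce^{i\theta/2}+de^{-i\theta/2}\bigr)^{-k}
\]
the terms with $c^2+d^2=1$ give $2\cos(k\theta/2)$. The general term has absolute value $(c^2+2cd\cos\theta+d^2)^{-k/2}$, so for interior $\theta$ the others contribute $O(\exp(-k^{9/10}/4))$. Hence each root with interior angle satisfies
\begin{equation}\label{eq:lattice}
\left|k\theta(x)/\pi-N(x)\right|\leq\exp(-k^{4/5})
\end{equation}
for an odd integer $N(x)$, which increases strictly with $\theta(x)$.

Let $h$ be the absolute logarithmic Weil height; we refer to \cite{BG} for its properties. The numerator of $B_k$ is at most $\exp(O(k\log k))$ in absolute value, and its product with $\varphi_k$ has integer coefficients. Since the roots are bounded, we obtain
\begin{equation}\label{eq:height}
\sum_{x\in Z}h(x)\ll k\log k .
\end{equation}
In particular, a root with $\gtrsim k$ conjugates has height $\lesssim1$.

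For a prime $p\geq5$, let $M_k$ be the module of forms of weight $k$ with Fourier coefficients in $\Z_{(p)}$, so that $\bigoplus M_k=\Z_{(p)}[E_4,E_6]$. We have $E_{p-1}\equiv1\pmod p$. The reduction of $\varphi_{p-1}$ has simple roots, which are the $\lfloor p/12\rfloor$ supersingular $j$-invariants other than $0$ and $1728$ (see \cite{KZ}).

As in \cite{Sun}, a function $f$ on $\Z_{\geq0}$ is \emph{$p$-regular} if
\[
\sum_{i=0}^r(-1)^i\binom rif(i)\equiv0\pmod{p^r}\qquad\text{for all }r\geq0 .
\]
We allow values in $\Z_{(p)}[\![q]\!]$. By the Leibniz rule for differences, products of $p$-regular functions are $p$-regular. Let $V$ be the operator $q\mapsto q^p$, and put
\[
G_k^*=G_k-p^{k-1}G_k|V=-(1-p^{k-1})\frac{B_k}{2k}+\sum_{m\geq1}\ \sum_{d\mid m,\ p\nmid d}d^{k-1}q^m .
\]
If $(p-1)\nmid k$, then $i\mapsto G^*_{k+i(p-1)}$ is $p$-regular. This follows from the general Kummer congruences \cite[\S4]{Sun} for the constant term, and from Fermat's theorem for the other terms.

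Finally we need Mar\'oti's form \cite[Theorem~1.1]{Maroti} of a theorem of Cameron.

\begin{proposition}\label{prop:maroti}
Let $H$ be a primitive permutation group of degree $b>24$ with $|H|\geq b^{1+\log_2b}$. Then there are integers $u,t,w$ with $1\leq t\leq u/2$ and $b=\binom ut^w$ such that $A_u^w\leq H\leq S_u\wr S_w$, acting on $w$-tuples of $t$-element subsets of $\{1,\dots,u\}$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Put $E=E_{p-1}$ and $k_i=k_0+i(p-1)$. We use the differences
\[
b_r=\sum_{i=0}^r\binom riG_{k_i}(-E)^{r-i}\in M_{k_r},\qquad
c_r=\sum_{i=0}^r\binom riG_{k_{i+1}}(-E)^{r-i}\in M_{k_{r+1}} .
\]
Pascal's rule and binomial inversion give
\begin{equation}\label{eq:newton}
c_r=b_{r+1}+Eb_r,\qquad G_k=\sum_{r=0}^{\alpha-1}\binom{\alpha-1}rc_rE^{\alpha-1-r}.
\end{equation}
The first two congruences below are cases of \cite[Theorem~1.1]{ACW}. The third is the error term mentioned in the introduction.

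\begin{proposition}\label{prop:cong}
We have $b_r\equiv0\pmod{p^r}$ for $r<k_0$, and $c_r\equiv0\pmod{p^r}$ for $r<k_1$. Moreover,
\[
b_{k_0}\equiv p^{k_0-1}G_{k_0}^{\,p}\pmod{p^{k_0}}.
\]
\end{proposition}

\begin{proof}
The function $i\mapsto E^{-i}$ is $p$-regular, and therefore so is $i\mapsto G^*_{k_i}E^{-i}$. This gives
\[
b_r\equiv\sum_{i=0}^r\binom rip^{k_i-1}(G_{k_i}|V)(-E)^{r-i}\pmod{p^r},
\]
and the same holds for $c_r$ with $k_{i+1}$ in place of $k_i$. The first two assertions follow. For $r=k_0$ only the term $i=0$ survives. Since $k_0$ is even, $E\equiv1\pmod p$, and $G_{k_0}|V\equiv G_{k_0}^p\pmod p$, we obtain the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The forms $b_{k_0}$ and $G_{k_0}^p$ both have weight $pk_0$. Thus all of the congruences in Proposition~\ref{prop:cong} hold in the ring $\Z_{(p)}[E_4,E_6]$.

Put $t=1-1/k_0$. Since $t<1$, the assertion depends only on $s$ modulo $p$, and by Hensel's lemma we may assume that $\varphi_{p-1}(s)=0$. Let $u=j-s$, and map $\Z_{(p)}[E_4,E_6]$ to $W[\![u]\!]$ by sending both generators to $j/(j-1728)$. The images of $E_4$, $E_6$, and $\Delta$ are units, and $E_4^3/\Delta$ goes to $j$. So $E$ becomes $u$ times a unit, and $G_k$ becomes $(B_k/2k)\varphi_k(j)$ times a unit. By hypothesis $G_{k_0}$ becomes a unit.

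Consider the valuation $w(\sum a_iu^i)=\min_i(\nu_p(a_i)+it)$. We have $w(E)=t$, and Proposition~\ref{prop:cong} gives
\begin{gather*}
w(b_r)\geq r>rt\quad(0<r<k_0),\qquad
w\bigl(b_{k_0}-p^{k_0-1}G_{k_0}^p\bigr)\geq k_0>k_0t,\\
w(c_r)\geq r>(r+1)t\quad(k_0\leq r<\alpha).
\end{gather*}
In \eqref{eq:newton}, substitute $c_r=b_{r+1}+Eb_r$ for $r<k_0$. Up to terms with $w>\alpha t$, we find that $G_k$ equals
\[
G_{k_0}E^\alpha+\binom{\alpha-1}{k_0-1}p^{k_0-1}G_{k_0}^pE^{\alpha-k_0}.
\]
The binomial coefficient is prime to $p$. Up to terms with $w>\alpha t$, this expression is therefore $au^\alpha+a'p^{k_0-1}u^{\alpha-k_0}$ with $a,a'\in W^\times$, and both of these terms have $w=\alpha t$. It follows that the Newton polygon of $\varphi_k(s+u)$ has a side of slope $-t$ and length exactly $k_0$. The corresponding factor is irreducible because $t$ has denominator $k_0$.
\end{proof}

\section{Ramified primes}\label{sec:primes}

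Call a prime $p$ \emph{suitable} for $k$ if $k=\alpha(p-1)+2\ell$, where $\ell=\ell(p)$ is a prime greater than $1000$ and
\[
2\ell\leq\alpha\leq p-3,\qquad(\alpha-2\ell)p\leq\ell^2/100 .
\]
For each such $p$ fix an extension of $\nu_p$ to the splitting field of $\varphi_k$, and let $I_p\leq\Gal$ be its inertia group. The sets of $2\ell$ roots given by Theorem~\ref{thm:local} will be called \emph{clusters}, and their union will be denoted by $Z(p)$. Roots in a cluster are integral at $\nu_p$, and any two of them satisfy $\nu_p(x-y)\geq1/2$.

\begin{proposition}\label{prop:sigma}
If $p$ is suitable, then each cluster is an orbit of $I_p$, and
\[
|Z\setminus Z(p)|\leq0.34\,\ell^2 .
\]
There is an element $\sigma_p\in I_p$ of order $\ell$ which has no fixed point in $Z(p)$.
\end{proposition}

\begin{proof}
The first assertion is part of Theorem~\ref{thm:local}. The form $G_{2\ell}$ is non-zero modulo $p$, so it vanishes at no more than $\ell/6$ values of $j$ other than $0$ and $1728$. Hence
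\[
|Z\setminus Z(p)|\leq\frac k{12}-2\ell\Bigl(\frac p{12}-1-\frac\ell6\Bigr)
=\frac{(\alpha-2\ell)(p-1)}{12}+2\ell+\frac{\ell^2}3\leq0.34\,\ell^2 .
\]
Every root in $Z(p)$ generates the unique extension of $W[1/p]$ of degree $2\ell$, which is cyclic. So $I_p$ acts on $Z(p)$ through a cyclic quotient of order $2\ell$, and this quotient acts freely. Choose $\sigma_p\in I_p$ of $\ell$-power order with non-trivial image in the quotient. Fewer than $\ell^2$ roots lie outside $Z(p)$, so $\sigma_p$ has order $\ell$.
\end{proof}

The next proposition is the only source of exceptional weights.

\begin{proposition}\label{prop:supply}
Fix $a\geq1$. For all but $O_a(X^{9/10})$ even $k\leq X$ the following holds. If $J\subseteq[0,\sqrt k/10]$ is any interval of length at least $\sqrt k/(\log k)^a$, then at least $\sqrt k/(\log k)^{11a}$ suitable primes $p$ have $\ell(p)\in J$.
\end{proposition}

\begin{proof}
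It is enough to treat $X<k\leq2X$ with $X$ large. Put
\[
T=2(\log2X)^a,\qquad\eta=T^{-3},\qquad z=X^{1/9}.
\]
Let $K$ and $\lambda$ run through geometric progressions of ratio $1+\eta$ in $[X,2X]$ and $[\sqrt X/T,\sqrt X/5]$, starting at the left endpoints. There are $O(T^7)$ pairs $(K,\lambda)$. Given $k$ and $J$, some pair has $k\in[K,(1+\eta)K]$ and $[\lambda,(1+\eta)\lambda]\subseteq J$.

Fix a pair and put $Q=K/(4\lambda)\geq\sqrt X$. Let $\mathcal L$ be the set of primes in $[\lambda,(1+\eta)\lambda]$. Let $\mathcal D$ be the set of integers
\[
d\in\left[\frac Q{1+3\eta},\frac Q{1+2\eta}\right]
\]
such that $2d+1$ is prime and $d$ has no prime factor $\leq z$. The prime number theorem gives $|\mathcal L|\gg\eta\lambda/\log X$. Since $z\leq Q^{2/9}$ and $2/9<1/4$, the linear sieve and the Bombieri--Vinogradov theorem \cite{FI} give $|\mathcal D|\gg\eta Q/(\log X)^2$.

Suppose that $k\in[K,(1+\eta)K]$ and that $k/2\equiv\ell\pmod d$ with $\ell\in\mathcal L$ and $d\in\mathcal D$. With $p=2d+1$ we then have $k=\alpha(p-1)+2\ell$, where
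\[
2\lambda(1+\eta)\leq\alpha\leq2\lambda(1+5\eta)<\sqrt X<p-3 .
\]
Also $(\alpha-2\ell)p\leq11\eta X\leq\ell^2/100$. So $p$ is suitable, and it suffices to bound from below
\[
R(m)=\#\{d\in\mathcal D:\ (m\bmod d)\in\mathcal L\}\qquad\text{at }m=k/2 .
\]

The function $R$ is periodic, with mean $\mu=|\mathcal L|\sum_{d\in\mathcal D}1/d\gg\sqrt X/T^{10}$. We estimate its variance $v$ over a period. Coprime moduli give independent conditions. If $(d,d')=g>1$ then $g>z$, and the two conditions hold together with density
\[
\frac g{dd'}\,\#\{(\ell,\ell')\in\mathcal L^2:\ \ell\equiv\ell'\!\!\pmod g\}\ll\frac{\lambda(\lambda+g)}{Q^2}.
\]
At most $(Q/g)^2$ pairs have greatest common divisor $g$, so
\[
v\ll\sum_{z<g\leq Q}\frac{\lambda(\lambda+g)}{g^2}\ll\frac Xz .
\]
The frequencies in the Fourier expansion of $R-\mu$ are fractions with denominator at most $Q$. The dual form of the large sieve therefore gives
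\[
\sum_{m\leq X}(R(m)-\mu)^2\ll(X+Q^2)v\ll X^2T^2/z .
\]
Thus $R(m)\geq\mu/2$ for all but $O(XT^{22}/z)$ integers $m\leq X$. Summing over $(K,\lambda)$ proves the proposition.
\end{proof}

We play the clusters against \eqref{eq:height} by means of the following inequality, which is a version of Gallagher's larger sieve \cite{Gallagher}.

\begin{proposition}\label{prop:energy}
Let $\mathcal E$ be a $\Gal$-stable set of ordered pairs of distinct roots. For suitable $p$, let $\mathcal E(p)$ be the set of pairs in $\mathcal E$ whose entries lie in the same cluster. Then
\[
\sum_p|\mathcal E(p)|\leq\sum_{(x,y)\in\mathcal E}\bigl(h(x)+h(y)+1\bigr).
\]
\end{proposition}

\begin{proof}
For $x\neq y$ we have
\[
\sum_p\frac{\log p}{|\Gal|}\sum_{g\in\Gal}\max\bigl(0,\nu_p(gx-gy)\bigr)\leq h(x-y)\leq h(x)+h(y)+\log2 .
\]
Sum over $\mathcal E$. Since $\mathcal E$ is stable, the prime $p$ contributes at least $\frac12|\mathcal E(p)|\log p$ to the left side.
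\end{proof}

\section{Pairs of zeros on plane curves}\label{sec:curves}

By \eqref{eq:lattice}, pairs of roots are very close to the points of a lattice in the angle coordinates. We combine Jarn\'ik's argument for convex curves \cite{Jarnik} with the differential equation of $j$, which prevents an algebraic curve from being nearly straight in these coordinates. The repeated use of Rolle's theorem is in the spirit of Khovanskii's theory of fewnomials.

\begin{proposition}\label{prop:curve}
Let $\Gamma$ be the $\Gal$-orbit of a pair of distinct roots, each of which has $\gtrsim k$ conjugates. If $\Gamma$ lies on a plane curve of degree $e\leq k^{2/3}$, then
\[
|\Gamma|\ll e^{4/3}k^{2/3}.
\]
\end{proposition}

\begin{proof}
We may assume that $|\Gamma|/e^2$ exceeds a large absolute constant.

\emph{Step 1: an equation of small height.} The polynomials of degree at most $2e$ which vanish on $\Gamma$ form a space defined over $\Q$, of dimension at least $e^2/2$. It is cut out by $O(e^2)$ linear conditions, each of height $\lesssim e$. By Siegel's lemma \cite[\S2.9]{BG} it contains a non-zero integer polynomial of logarithmic height $\lesssim e$. Since $\Gamma$ is a single orbit, some factor $F\in\Z[x,y]$ of this polynomial, irreducible over $\Q$, vanishes on $\Gamma$. By Gelfond's inequality, $F$ also has logarithmic height $\lesssim e$.

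Let $\mathcal C$ be the curve $F=0$. Each coordinate takes more than $2e$ values on $\Gamma$, so $F$ involves both variables. By B\'ezout's theorem, a rational polynomial of degree $O(e)$ which is not divisible by $F$ vanishes at no point of $\Gamma$.

\emph{Step 2: two functions on $\mathcal C$.} Locally on $\mathcal C$, write $x=j(\tau_1)$ and $y=j(\tau_2)$. Braces denote the Schwarzian derivative. It is classical that
\[
\{\tau_1,x\}=R(x),\qquad R(x)=\frac{x^2-1968x+2654208}{2x^2(x-1728)^2}.
\]
For a local coordinate $t$, put $\rho=\{\tau_2,t\}$. We use two standard consequences of the chain rule. First, the quadratic differential $(\rho-\{\tau_1,t\})\,dt^2$ is independent of $t$. Taking $t=y$ and writing $x_y=dx/dy$, we see that it equals $S\,dy^2$, where
\[
S=R(y)-R(x)x_y^2-\{x,y\}\in\Q(\mathcal C).
\]
Second, the operator on vector fields given by
\[
\Lambda(g\,\partial_t)=(g_{ttt}+2\rho g_t+\rho_tg)\,dt^2
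\]
is independent of $t$. If $S\neq0$, define $U\in\Q(\mathcal C)$ by
\[
\Lambda(S^{-1/2}\partial_y)=US^{-1/2}\,dy^2 .
\]

We claim that $U\neq0$. Otherwise, taking $t=\tau_2$, we find that $S^{-1/2}\partial_y=P(\tau_2)\partial_{\tau_2}$ for a non-zero polynomial $P$ of degree at most two. Continue this identity along loops in a component of $\mathcal C(\mathbb C)$ with finitely many points removed. The left side changes at most by a sign, while $\tau_2$ undergoes every transformation in a subgroup of finite index in $\mathrm{PSL}_2(\Z)$. This subgroup would preserve the set of one or two zeros of the vector field $P(\tau)\partial_\tau$ on $\mathbb P^1$, which is impossible.

Let $\mathcal F=\{x_y,S,U\}$ if $S\neq0$, and $\mathcal F=\{x_y\}$ if $S=0$. Each member of $\mathcal F$ is built from $F$ by a bounded number of differentiations and field operations. It is therefore a quotient of integer polynomials, not divisible by $F$, of degree $O(e)$ and logarithmic height $\lesssim e$. The values of $g\in\mathcal F$ on $\Gamma$ are conjugate non-zero algebraic numbers of height $\lesssim e$, so the mean of $\bigl|\log|g|\bigr|$ over $\Gamma$ is $\lesssim e$.

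Call a point of $\Gamma$ \emph{good} if both of its angles are interior and if $\bigl|\log|g|\bigr|\leq k^{3/4}$ there for all $g\in\mathcal F$. Each condition fails for $o(|\Gamma|)$ points, so at least half of the points are good.

\emph{Step 3: arcs.} Take the real points of $\mathcal C$ in $(0,1728)^2$. Remove the zeros of $F_xF_y$, and the zeros of the numerators and denominators of the members of $\mathcal F$ and of those of their $y$-derivatives which are not identically zero. No point of $\Gamma$ is removed. What remains is a union of graphs of strictly monotone analytic functions. By B\'ezout's theorem, only $O(e^2)$ points of the normalization of $\mathcal C$ lie above the removed points or the boundary of the square, so there are $O(e^2)$ such arcs.

On each arc the members of $\mathcal F$ are monotone and non-vanishing. There we take $\tau_1=e^{i\theta_1}$ and $\tau_2=e^{i\theta_2}$ with angles in $(\pi/2,2\pi/3)$, and we write
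\[
\theta_2=f(\theta_1),\qquad\psi=1/f' .
\]
Primes and dots denote derivatives in $\theta_1$ and $\theta_2$ respectively. We will prove that on each arc
\begin{enumerate}
\item[(a)] $\psi'$ has fewer than $16$ zeros;
\item[(b)] no $64$ good points $(x,y)$ have collinear lattice points $(N(x),N(y))$.
\end{enumerate}

Suppose that (b) fails, and work on the part of the arc between the first and last of the $64$ points. Call a function $g$ \emph{tame} if $\log|g|=O(k^{3/4})$ throughout this part. By monotonicity, both angles remain interior and the members of $\mathcal F$ are tame. Hence $dx/d\theta_1$, $dy/d\theta_2$, and $\psi$ are tame.

Say that $g$ is \emph{small at $r$ points} if $|g|\leq\exp(-k^{4/5}+O(k^{3/4}))$ at $r$ points whose mutual distances are at least $\exp(-O(k^{3/4}))$. This property is preserved under multiplication by tame functions, and it does not matter which angle is used to measure distance. If $g$ is small at $2r$ points, then the mean value theorem, applied to consecutive disjoint pairs, shows that $g'$ is small at $r$ points. From the identity
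\begin{equation}\label{eq:rolle}
g''+g=\frac1{\sin\theta_1}\Bigl(\sin^2\theta_1\,\Bigl(\frac g{\sin\theta_1}\Bigr)'\,\Bigr)'
\end{equation}
we see that $g''+g$ is small at $r$ points if $g$ is small at $4r$ points. The same statements hold for derivatives in $\theta_2$.

The line in (b) has a slope $a$ with $1/k\leq|a|\leq k$. By \eqref{eq:lattice}, $f-a\theta_1-c$ is small at $64$ points for some constant $c$. So $f'-a$ is small at $32$ points, and the same is true of $\psi-1/a$. We conclude that
\begin{equation}\label{eq:sixteen}
\psi'\text{ is small at $16$ points.}
\end{equation}

\emph{Step 4: proof of \textup{(a)} and \textup{(b)} when $S\neq0$.} Define $\kappa$ and $\beta$ by $S\,dy^2=\kappa\,d\theta_1^2=\beta\,d\theta_2^2$, so that $\beta=\kappa\psi^2$, and put $v=|\beta|^{-1/2}$. We have $\rho=\frac12$ in the coordinate $\theta_2$, and $\rho=\frac12+\kappa$ in the coordinate $\theta_1$. Apply $\Lambda$ to the vector fields $\partial_{\theta_2}=\psi\,\partial_{\theta_1}$ and $v\,\partial_{\theta_2}=\pm|S|^{-1/2}\partial_y$. This gives
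\begin{equation}\label{eq:two}
\beta'=-\psi\,(\psi'''+\psi'),\qquad
\dddot v+\dot v=\pm U|S|^{-1/2}\Bigl(\frac{dy}{d\theta_2}\Bigr)^2 .
\end{equation}
If (b) fails, then \eqref{eq:sixteen} and the first identity show that $\beta'$ is small at four points. Since $\beta$ is tame, $\dot v$ is small at four points, and so $\dddot v+\dot v$ is small at one point. But the second identity shows that this function is tame. This contradiction proves (b).

Similarly, if $\psi'$ had $16$ zeros on the arc, then Rolle's theorem with \eqref{eq:rolle} and \eqref{eq:two} would give a zero of $U$ on the arc. This proves (a).

\emph{Step 5: proof of \textup{(a)} and \textup{(b)} when $S=0$.} Here $\tau_2=\gamma\tau_1$ on the arc, for some M\"obius transformation $\gamma$. Continuation along loops shows that $\gamma$ conjugates a subgroup of finite index in $\mathrm{PSL}_2(\Z)$ into $\mathrm{PSL}_2(\Z)$. By considering parabolic fixed points, we see that $\gamma$ maps $\mathbb P^1(\Q)$ into itself. So $\gamma$ is given by a primitive integer matrix of some determinant $m>0$. The modular polynomial of level $m$ then divides $F$, whence $m\leq2e$.

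The map $\gamma$ preserves the unit circle and the real line, so it permutes $\pm1$. In the coordinate $(\tau-1)/(\tau+1)=i\tan(\theta/2)$ it takes the form
\[
\tan(\theta_2/2)=\lambda\tan(\theta_1/2)^{\pm1},
\]
where $\lambda$ is a positive rational number with numerator and denominator $O(e)$. If $\lambda=1$, then $\theta_2=\theta_1$ or $\theta_2=\pi-\theta_1$. The first would make $\mathcal C$ the diagonal, and the second is impossible because both angles exceed $\pi/2$. So $\lambda\neq1$. Differentiating gives
\[
|\psi'|=\tfrac12|\lambda-\lambda^{-1}|\sin\theta_1\gg1/e .
\]
This proves (a), and it proves (b) by contradicting \eqref{eq:sixteen}.

\emph{Step 6: counting.} Cut the arcs at the zeros of $\psi'$. By (a) we obtain $O(e^2)$ arcs, on each of which $f$ is monotone and either convex or concave. Suppose that one of them contains $M\geq1$ good points, and let $P_1,\dots,P_M$ be their lattice points in order.

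By \eqref{eq:lattice}, the determinant of two consecutive differences $P_{i+1}-P_i$ is an integer within $o(1)$ of a real number whose sign is fixed by convexity. So the slopes of these differences form a weakly monotone sequence, and by (b) no slope occurs $63$ times. There are $O(t^2)$ integer vectors of length at most $t$. Therefore
\[
(M-1)^{3/2}\ll\sum_i\|P_{i+1}-P_i\|_1=\|P_M-P_1\|_1 .
\]
A horizontal or vertical line meets $\mathcal C$ in at most $2e$ points, so the sum of the right side over all arcs is $O(ek)$. H\"older's inequality now bounds the number of good points by $O\bigl(e^2+(e^2)^{1/3}(ek)^{2/3}\bigr)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:order}}\label{sec:main}

We will apply Proposition~\ref{prop:supply} at five points of the argument, always to intervals of length $\gtrsim\sqrt k$, to obtain $\gtrsim\sqrt k$ suitable primes. At each point the exponent $a$ is determined by $A$ and by the exponents fixed earlier. We assume that $k$ lies outside the exceptional sets for these values of $a$.

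We first define $Z^*$. Use the suitable primes with $\ell\in[\lambda,2\lambda]$, where $\lambda=\sqrt k/(20(\log k)^A)$. Suppose that the orbits of $\Gal$ of size at most $N$ together contain more than $k/(\log k)^A$ roots. By Proposition~\ref{prop:sigma}, at least half of these roots lie in $Z(p)$. If $\mathcal E$ is the set of pairs of distinct roots in a common orbit of size at most $N$, we therefore have $|\mathcal E(p)|\gtrsim k^{3/2}$. Proposition~\ref{prop:energy} and \eqref{eq:height} give $k^2\lesssim Nk$.

So there is a constant $C_0\geq1$ such that the union $Z^*$ of the orbits of size greater than $k/(\log k)^{C_0}$ satisfies
\[
|Z\setminus Z^*|\leq k/(\log k)^A .
\]
Every root in $Z^*$ has height $\lesssim1$.

The next proposition is the central step. Its proof uses the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB} and with many primes at once, as in work of Salberger.

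\begin{proposition}\label{prop:pairs}
Every orbit $\Gamma$ of $\Gal$ on ordered pairs of distinct elements of $Z^*$ has $|\Gamma|\gtrsim k^{3/2}$.
\end{proposition}

\begin{proof}
Put $\lambda=\sqrt k/(20(\log k)^{C_0})$, and let $\mathcal P$ be the set of suitable primes with $\ell\in[\lambda,2\lambda]$. For $p\in\mathcal P$, the set $Z(p)$ contains at least $7/8$ of each orbit in $Z^*$. Hence $\Gamma(p)=\Gamma\cap Z(p)^2$ contains at least $3/4$ of $\Gamma$. The group $I_p$ has at most $|\Gamma|/(2\lambda)$ orbits on $\Gamma(p)$.

For $D\geq1$, form the matrix with rows $(x^iy^j)_{i+j\leq D}$ indexed by $(x,y)\in\Gamma$, and let $H=H(D)$ be its rank. Suppose that $H\geq2|\Gamma|/\lambda$, so that $I_p$ has at most $H/4$ orbits on $\Gamma(p)$. Choose a non-zero $H\times H$ minor $\Xi$, with rows indexed by $\Gamma_0\subseteq\Gamma$. For each place $v$ of the splitting field, put
\[
\delta_v=-\log|\Xi|_v+D\sum_{(x,y)\in\Gamma_0}\log\max(1,|x|_v,|y|_v).
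\]
We have $\delta_v\geq0$ at finite places and $\delta_v\geq-H\log H$ at infinite places.

Let $p\in\mathcal P$ and $g\in\Gal$. The rows of $g\Xi$ are indexed by $g\Gamma_0$. Two rows indexed by points in the same $I_p$-orbit of $\Gamma(p)$ differ by entries with $\nu_p\geq1/2$. Subtracting rows, we see that at the place $v=\nu_p\circ g$,
\[
\delta_v\geq\tfrac12\bigl(|g\Gamma_0\cap\Gamma(p)|-H/4\bigr)\log p .
\]
The mean of the right side over $g$ is at least $\frac14H\log p\geq H$. The product formula now gives
\[
|\mathcal P|\leq D\bigl(h(x)+h(y)\bigr)+\log H\qquad\text{for }(x,y)\in\Gamma,
\]
and so $D\gtrsim\sqrt k$.

By taking $D$ below this bound, we can choose an integer $D\gtrsim\sqrt k$ with
\begin{equation}\label{eq:hilbert}
D^2<k/(\log k)^{C_0}<|\Gamma|\qquad\text{and}\qquad H(D)<2|\Gamma|/\lambda\lesssim|\Gamma|/\sqrt k .
\end{equation}
Let $e$ be the least degree of a non-zero polynomial vanishing on $\Gamma$. There is such a polynomial $F_0$ with rational coefficients, and it is irreducible over $\Q$ because $\Gamma$ is a single orbit.

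If $e>D$, then $H(D)=\binom{D+2}2\gtrsim k$, and the result follows from \eqref{eq:hilbert}. If $e\leq D$, then $|\Gamma|>eD$. By B\'ezout's theorem, every rational polynomial of degree at most $D$ which vanishes on $\Gamma$ is then a multiple of $F_0$. Thus
\[
H(D)=\binom{D+2}2-\binom{D-e+2}2\geq\frac{eD}2,
\]
and \eqref{eq:hilbert} gives $e\lesssim|\Gamma|/k$. Proposition~\ref{prop:curve} applies because $e\leq\sqrt k$. It yields $|\Gamma|\lesssim|\Gamma|^{4/3}k^{-2/3}$, so in this case we even have $|\Gamma|\gtrsim k^2$.
\end{proof}

We will also need to control a residue modulo $\ell$. Let $M$ be an integer with $1\leq M\lesssim\sqrt k$, and let $\sqrt k\lesssim\lambda\leq\sqrt k/10$. Then there are $\gtrsim\sqrt k$ suitable primes with
\begin{equation}\label{eq:residue}
\lambda/5\leq\ell\leq\lambda\qquad\text{and}\qquad(M\bmod\ell)\geq\min(M,\,0.9\,\ell).
\end{equation}
Indeed, if $M<\lambda/2$ we apply Proposition~\ref{prop:supply} to $[\lambda/2,\lambda]$. Otherwise we apply it to $\bigl(M/t,\,M/(t-0.1)\bigr]$, where $t=\lceil M/\lambda\rceil+1\lesssim1$.

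\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each orbit $O\subseteq Z^*$ choose a block of imprimitivity of minimal size $b>1$, allowing the block to be $O$ itself. Its translates partition $O$ into $m=|O|/b$ blocks. Let $\Omega_1,\dots,\Omega_r$ be the blocks obtained from all of the orbits.

We first show that $b\gtrsim k$. Let $\mathcal E$ be the set of pairs of distinct elements of $O$ which lie in a common block. Proposition~\ref{prop:pairs} gives $|O|\,b\gtrsim k^{3/2}$, so that $b\gtrsim\sqrt k$ and $m\lesssim\sqrt k$. Take the primes in \eqref{eq:residue} with $M=m$ and $\lambda=\min(b,\sqrt{|O|})/10$.

Since $\sigma_p$ has order $\ell$, it stabilizes at least $(m\bmod\ell)$ blocks of $O$. These contain at least $\min(|O|,\,0.9\,\ell b)\geq9\ell^2$ roots, of which at least $8\ell^2$ lie in $Z(p)$. The $\sigma_p$-orbit of each such root has $\ell$ elements and lies within one block and one cluster. So $|\mathcal E(p)|\gtrsim k^{3/2}$. Proposition~\ref{prop:energy} gives $k^2\lesssim|O|\,b$, and we conclude that $b\gtrsim k$ and $r\lesssim1$.

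Let $\mathcal N$ be the normal subgroup of $\Gal$ which stabilizes every $\Omega_i$. It contains $\sigma_p$ whenever $\ell>r$. Fix a block $\Omega$ of size $b$, and let $H$ be the group induced on $\Omega$ by its stabilizer in $\Gal$. By the minimality of $b$, the group $H$ is primitive. We show next that $H\geq\Alt(\Omega)$.

If $r<\ell\leq\sqrt b$, then $\sigma_p$ has fewer than $b$ fixed points, so it acts non-trivially on $\Omega$ and $\ell$ divides $|H|$. Apply Proposition~\ref{prop:supply} to $\lceil(\log k)^2\rceil$ disjoint subintervals of $[\sqrt b/20,\sqrt b/10]$. We obtain at least $(\log k)^2$ distinct prime divisors of $|H|$, all exceeding $k^{1/3}$. Hence $|H|\geq b^{1+\log_2b}$.

Let $u,t,w$ be as in Proposition~\ref{prop:maroti}. Since $w\leq\log_2b$, these primes divide $u!$, and so $u\gtrsim\sqrt k$. The inequality $\binom ut^w\leq k$ then forces $tw\leq2$.

Suppose that $tw=2$. Then $u\leq2\sqrt k$, and we may take a prime as in \eqref{eq:residue} with $M=u$ and $\lambda=u/20$. The image of $\sigma_p$ in $H$ has odd order, so it lies in $S_u^w$. Each of its components fixes at least $(u\bmod\ell)\geq0.9\,\ell$ letters. So $\sigma_p$ fixes at least $\binom{\lceil0.9\ell\rceil}2>0.4\,\ell^2$ points of $\Omega$, contrary to Proposition~\ref{prop:sigma}. Therefore $t=w=1$ and $H\geq\Alt(\Omega)$.

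It remains to show that the alternating groups are independent. The image of $\mathcal N$ on $\Omega$ is a non-trivial normal subgroup of $H$, so it contains $\Alt(\Omega)$. The image $\mathcal N'$ of $[\mathcal N,\mathcal N]$ on $Z^*$ is thus a subgroup of $\prod_i\Alt(\Omega_i)$ which surjects onto every factor.

Suppose that it is a proper subgroup. The factors are non-abelian and simple, so by Goursat's lemma the projection of $\mathcal N'$ to some $\Alt(\Omega_i)\times\Alt(\Omega_j)$ with $i\neq j$ is the graph of an isomorphism. As the degrees exceed six, this isomorphism comes from a bijection $\Omega_i\to\Omega_j$. Hence two distinct roots in $Z^*$ have the same stabilizer in $\mathcal N'$.

The set of all pairs with this property is $\Gal$-stable. Two roots in one block have different stabilizers, so the set has at most $r|Z^*|\lesssim k$ elements. This contradicts Proposition~\ref{prop:pairs}, and the theorem follows.
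\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Take $A=1$ in Theorem~\ref{thm:main}. For large $b$ we have $b!/2\geq(b/3)^b$, so
\[
|\Gal|\geq\Bigl(\frac k{3(\log k)^C}\Bigr)^{|Z^*|}\geq\frac{k^n\exp(-k)}{3^n(\log k)^{Cn}} .
\]
Since $k^n\geq n!$, the first assertion follows after increasing $C$.

The additive relations among the elements of $Z^*$ span a subspace of $\Q^{Z^*}$ which is stable under $\prod_i\Alt(\Omega_i)$, and so do the multiplicative relations. As a representation of this group, $\Q^{Z^*}$ is the sum of $r$ trivial representations and $r$ pairwise non-isomorphic non-trivial irreducible ones. Each of the latter is spanned by the differences of basis vectors within one block. Neither space of relations contains such a difference, because the roots are distinct positive real numbers. So both have dimension at most $r$, which proves the second assertion.
\end{proof}

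\section{Possible generalizations}\label{sec:further}

Exceptional weights arise only from Proposition~\ref{prop:supply}, where we ask that $p$ and $k_0/2$ be prime at the same time. If its conclusion holds for all large $k$, as one expects, then so do Theorem~\ref{thm:main} and Corollary~\ref{cor:order}.

To reach \eqref{eq:conj} one would need, in particular, to take $r=1$. Our bound for $r$ compares the contribution of the ramified primes near $\sqrt k$ with the total height \eqref{eq:height}. That height has order $k\log k$ because of the numerator of $B_k$, so the comparison loses at least a factor of $\log k$ even if all of these primes are used. A proof of irreducibility for almost all $k$ therefore appears to need a further idea.

\end{document}
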